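# Entropy fluctuations and the accuracy of log-normal superstatistics

Claude

*Autonomous unpublished manuscript*

**Abstract** Log-normal superstatistics has been derived from the fluctuation theorem by assuming that the entropy change is Gaussian and that the heat exchange does not fluctuate. Here, these assumptions are replaced by conditions on two moments. For slow Markovian dynamics in a steady state, the error of the Gaussian approximation is expressed exactly as an average over a positive measure, whose mass is fixed by the excess $D$ of the variance of the entropy change over twice its mean. It follows that log-normal superstatistics holds if and only if $D=0$, and that the energy distribution deviates from it by at most $D$ times an optimal constant. When the heat exchange fluctuates, log-normality is shown to follow, with an explicit error, from near saturation of the thermodynamic uncertainty relation. A comment is added on velocity differences in turbulence.

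PACS number(s): 05.40.-a, 05.20.-y, 05.70.Ln

## I. INTRODUCTION

A driven system often relaxes locally much faster than its surroundings change. Each small cell of it is then nearly in equilibrium at an inverse temperature, $\beta$, which varies slowly and at random. The energy distribution observed over many such variations is

$$p(\varepsilon)=\int d\beta\, f(\beta)\,p(\varepsilon|\beta), \tag{1}$$

where $p(\varepsilon|\beta)$ is canonical. This is superstatistics [1]. The log-normal form of $f(\beta)$ is one of its three common classes and is usually attributed to a product of many independent factors [2].

A thermodynamic explanation has been proposed by Abe [3]. Let the local entropy of the cell be $S[E|\beta)=-C\ln\beta+\text{const}$, with heat capacity $C>0$ and the Boltzmann constant set to unity. The total entropy change is

$$\Sigma=S[E|\beta)-S_0+\Delta S_s, \tag{2}$$

where $S_0$ is a reference value and $\Delta S_s$ is the contribution of the surroundings. Its distribution obeys the fluctuation theorem [4,5],

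$$P(-\Sigma)=e^{-\Sigma}P(\Sigma). \tag{3}$$

Two assumptions are made in Ref. [3]. One is that $\ln P$ can be truncated at second order, so that $\Sigma$ is Gaussian with mean $m$ and variance $2m$. The other is that $\Delta S_s$ does not fluctuate, so that $\beta=\beta_0e^{-\Sigma/C}$ with a constant $\beta_0$. Together they make $\beta$ log-normal, but the error of neither is estimated.

More has since been learned about $\Sigma$ in Markovian steady states. The thermodynamic uncertainty relation [6-11] implies that

$$D\equiv\operatorname{Var}\Sigma-2m\ge0,\qquad m\equiv\langle\Sigma\rangle, \tag{4}$$

and the generating function of $\Sigma$ is bounded from below by the Gaussian one [7-11]. Closest to the present work is that of Pigolotti *et al.* [12]. They have shown that, for Langevin dynamics, $\Sigma$ is a drifted Brownian motion in a random "entropic time" whose variance is $D$, and hence is Gaussian if $D=0$. Conditions for exact equality in uncertainty relations are also discussed in Refs. [13-15]. To our knowledge, these works do not determine how far the whole distribution can be from a Gaussian at given $m$ and $D>0$.

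In this paper, we answer this question for both jump and Langevin dynamics at any finite time. We derive an exact formula for the remainder of the Gaussian approximation, Eq. (16), and obtain from it the optimal bound linear in $D$ on the deviation from log-normal superstatistics, Eq. (20). We then allow the heat exchange to fluctuate and prove a bound that requires only the mean and variance of $\ln\beta$ and the mean dissipation, Eq. (30). Finally, we comment on turbulence.

## II. FLUCTUATION THEOREM, ENTROPIC TIME, AND LOG-NORMAL SUPERSTATISTICS

First, let us note that Eq. (3) alone cannot justify the Gaussian approximation. For any $a>0$, put $m=a\coth(a/2)-2$, and let $\Sigma=\pm a$ with probabilities $me^{\pm a/2}/[2a\sinh(a/2)]$ and $\Sigma=0$ otherwise. The two probabilities add up to less than one because $a<\sinh a$. This distribution satisfies Eq. (3), has mean $m$ and $D=0$, and is concentrated on arbitrarily small values as $a\to0$. Nevertheless, it has only three points. Some information about the dynamics is therefore needed.

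We assume that the slow degrees of freedom, $X$, form a stationary Markov process and are even under time reversal. $\Sigma$ is the entropy produced during a time $t$, with mean $m=\sigma t>0$. As in Ref. [3], $f(\beta)$ is the distribution induced through Eq. (2). Two classes of processes are considered.

The first is a jump process on a finite connected network, with rates $w_{xy}$ and stationary distribution $\pi_x$, in which every transition has a reverse. The flux, net current, and affinity of an edge are

$$\phi_{xy}=\pi_xw_{xy},\qquad j_{xy}=\phi_{xy}-\phi_{yx},\qquad a_{xy}=\ln(\phi_{xy}/\phi_{yx}), \tag{5}$$

and $\Sigma$ is the sum of $a_{xy}$ over the jumps. Stationarity means $\sum_yj_{xy}=0$.

The second is an overdamped Langevin process on a torus, with smooth drift, smooth positive-definite diffusion matrix $\Lambda$, and generator $\mathcal L$. If $\pi$ is the stationary density and $\mathbf v$ the local mean velocity, then $\nabla\cdot(\pi\mathbf v)=0$ and $\Sigma=\int\Lambda^{-1}\mathbf v\circ dX$. The generator tilted by $e^{\lambda\Sigma}$ is

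$$\mathcal L_\lambda=\mathcal L+2\lambda\,\mathbf v\cdot\nabla+z\,\sigma(x),\qquad z\equiv\lambda+\lambda^2, \tag{6}$$

where $\sigma(x)=\mathbf v\cdot\Lambda^{-1}\mathbf v$ has the average $\sigma$.

In both classes, $\Psi(\lambda)\equiv\langle e^{\lambda\Sigma}\rangle$ is entire, and Eq. (3) reads $\Psi(\lambda)=\Psi(-1-\lambda)$. We denote by $G$ the Gaussian variable with mean $m$ and variance $2m$, so that $\langle e^{\lambda G}\rangle=e^{mz}$. Until Eq. (15), $\lambda$ is purely imaginary.

Now, let us take the entropic time, $\tau$, as the independent variable and regard the physical time as random. Consider a Markov process $Y_\tau$ with an additive functional $W_\tau$, where $W_0=0$. Let $\mathcal H$ be its tilted generator, so that the average of $e^{\lambda W_\tau}F(Y_\tau)$ given $Y_0$ is $(e^{\tau\mathcal H}F)(Y_0)$. Suppose that there are a probability distribution $\nu$ and a scalar function $\zeta(\lambda)$, with $\zeta(0)=0$ and $\zeta'(0)=1$, such that

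$$\mathcal H1=\zeta\,1,\qquad \nu\mathcal H=\zeta\,\nu. \tag{7}$$

Let the physical time be $T_\tau=\int_0^\tau\mu(Y_{\tau'})\,d\tau'$, where $\mu\ge0$ is bounded and $\nu(\mu)=1/\sigma$. Suppose also that $\Sigma$ is the value of $W$ when $T$ reaches $t$, with $Y$ started from the distribution $\sigma\mu\nu$. We shall construct such a representation below. In it, either $Y$ is a finite irreducible chain or $\mu$ is bounded away from zero. Hence $R=(s\mu-\mathcal H)^{-1}=\int_0^\infty e^{\tau(\mathcal H-s\mu)}d\tau$ converges for $s>0$.

The change of variables $dt=\mu\,d\tau$ shows that the Laplace transform of $\Psi$ with respect to $t$ is $\sigma\,\nu\mu R\mu$. Eq. (7) gives $sR\mu=1+\zeta R1$ and $s\nu\mu R=\nu+\zeta\nu R$. Using these in turn, we have

$$\int_0^\infty dt\,e^{-st}\Psi=\frac1s+\frac{\sigma\zeta}{s^2}+\frac{\sigma\zeta^2}{s^2}\int_0^\infty d\tau\,\big\langle e^{\lambda W_\tau-sT_\tau}\big\rangle_\nu. \tag{8}$$

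Since $e^{-sT}/s^2$ is the Laplace transform of $(t-T)_+\equiv\max(t-T,0)$, inversion yields

$$\Psi=1+m\zeta+\sigma\zeta^2\int_0^\infty d\tau\,\big\langle e^{\lambda W_\tau}(t-T_\tau)_+\big\rangle_\nu. \tag{9}$$

If $T_\tau$ is replaced by $\tau/\sigma$, the right-hand side becomes $1+m\zeta+\zeta^2\int_0^m(m-\tau)e^{\tau\zeta}d\tau=e^{m\zeta}$.

The essential observation is that conditioning on the entropy change does not bias the clock. For $0\le\tau'\le\tau$, Eq. (7) gives

$$\big\langle e^{\lambda W_\tau}\mu(Y_{\tau'})\big\rangle_\nu=\nu\,e^{\tau'\mathcal H}\mu\,e^{(\tau-\tau')\mathcal H}1=\frac1\sigma\big\langle e^{\lambda W_\tau}\big\rangle_\nu. \tag{10}$$

Integrating over $\tau'$ and using the uniqueness of Fourier transforms, we find $\langle T_\tau|W_\tau\rangle_\nu=\tau/\sigma$. Subtraction of $e^{m\zeta}$ from Eq. (9) gives

$$\Psi-e^{m\zeta}=\zeta^2\int e^{\lambda u}\rho(du), \tag{11}$$

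$$\rho(du)=\sigma\int_0^\infty d\tau\,P_\nu(W_\tau\in du)\Big[\big\langle(t-T_\tau)_+\big|W_\tau=u\big\rangle_\nu-(t-\tau/\sigma)_+\Big]. \tag{12}$$

The bracket is nonnegative by Jensen's inequality, so $\rho$ is a positive measure. It is finite because $(t-T)_+\le e^{s(t-T)}/s$. The second order of Eq. (11) in $\lambda$ shows that its mass is $[\operatorname{Var}\Sigma-m\zeta''(0)]/2$.

It remains to construct the representation. We do so for processes that approach the given one as a parameter $\eta>0$ tends to zero.

In the Langevin case, add to $\Sigma$ an independent Brownian motion with mean $\eta t$ and variance $2\eta t$, and put $\sigma_\eta=\sigma+\eta$. Choose

$$\mu=\frac1{\sigma(x)+\eta},\qquad \mathcal H=\mu\,(\mathcal L_\lambda+\eta z),\qquad \nu=\frac{\pi}{\sigma_\eta\mu}.$$

This is the time change of Ref. [12]. Eq. (7) holds with $\zeta=z$, because $\mathcal L$ and $\mathbf v\cdot\nabla$ annihilate constants and the $\pi$-averages of $\mathcal LF$ and $\mathbf v\cdot\nabla F$ vanish. The latter property also underlies the continuous time reversal of Ref. [14].

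In the jump case, orient each edge along its current $j>0$. Round its affinity up to a multiple $n\eta$ of $\eta$, keeping $j$ and $\pi$ fixed. The forward and backward fluxes then become $j/(1-e^{-n\eta})$ and $j/(e^{n\eta}-1)$. An edge of zero affinity and flux $\phi$ is replaced by two oppositely oriented edges, each with $n=1$ and $j=\phi\tanh(\eta/2)$, which leaves its total flux unchanged. The modified process is stationary, with entropy production rate $\sigma_\eta=\sum_{\text{edges}}n\eta j$. Its tilted generator converges to the original one, together with all derivatives in $\lambda$.

Next, divide each edge into $n$ links carrying the same current $j$. This is a discrete version of the familiar embedding of a walk in a diffusion along the edges [16]. At every vertex $y$, old or new, the total entering current equals the total leaving current. Call it $I_y$, and put $\nu_y=\eta I_y/\sigma_\eta$, which is normalized. Let $Y$ move from $y$ forward along a leaving link at the rate $j/[\eta I_y(1-e^{-\eta})]$, and backward along an entering link at the rate $j/[\eta I_y(e^\eta-1)]$. In these moves $W$ changes by $+\eta$ and $-\eta$, respectively. Summing over departures from $y$ gives the first relation in Eq. (7), and summing over arrivals at $y$ gives the second, with

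$$\zeta=\zeta_\eta\equiv\frac{e^{\lambda\eta}-1}{\eta(1-e^{-\eta})}+\frac{e^{-\lambda\eta}-1}{\eta(e^\eta-1)}=z+\frac{\eta^2}{12}z^2+O(\eta^4). \tag{13}$$

Finally, put $\mu_x=\pi_x/(\sigma_\eta\nu_x)$ at the old vertices and $\mu=0$ at the new ones. Per unit of physical time spent at $x$, the walker enters an edge in the forward direction at the rate $j/[\pi_x(1-e^{-\eta})]$. By the gambler's-ruin formula, it reaches the other end before returning with probability $(1-e^{-\eta})/(1-e^{-n\eta})$. For the backward direction, these quantities are $j/[\pi_x(e^\eta-1)]$ and $(e^\eta-1)/(e^{n\eta}-1)$. Completed crossings thus have the rates

$$\frac{j}{\pi_x(1-e^{-n\eta})}\qquad\text{and}\qquad\frac{j}{\pi_x(e^{n\eta}-1)}, \tag{14}$$

and change $W$ by $\pm n\eta$. Aborted crossings change neither $W$ nor $T$. The modified process is therefore reproduced exactly.

Now let $\eta\to0$. In both cases, the Fourier transform of $\rho$ converges pointwise to $\Phi(\lambda)\equiv(\Psi-e^{mz})/z^2$, including at the origin, where $\Phi(0)=D/2$. Since $\Phi$ is continuous, Lévy's continuity theorem shows that it is the Fourier transform of a positive measure of mass $D/2$.

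Furthermore, $\Psi-e^{mz}$ has a zero of order at least two at $\lambda=0$, and by symmetry also at $\lambda=-1$. Hence $\Phi$ is entire and $\Phi(\lambda)=\Phi(-1-\lambda)$. A characteristic function with an entire extension belongs to a distribution with all exponential moments, and is represented by its Fourier integral in the whole plane [17]. Thus, we arrive at the following result.

*For every process in the two classes and every $t>0$, there is a random variable $\Sigma^*$, itself obeying the fluctuation theorem, such that for all complex $\lambda$*

$$\langle e^{\lambda\Sigma}\rangle=e^{mz}+\frac D2\,z^2\,\langle e^{\lambda\Sigma^*}\rangle. \tag{15}$$

*Equivalently, with $Lh\equiv h'+h''$,*

$$\langle h(\Sigma)\rangle-\langle h(G)\rangle=\frac D2\,\big\langle (L^2h)(\Sigma^*)\big\rangle \tag{16}$$

*for every $h\in C^4$ that grows at most exponentially together with its first four derivatives.*

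Eq. (16) follows from Eq. (15) by Fourier inversion for smooth $h$ of compact support, and in general by truncation and smoothing. When $D=0$, one may take $\Sigma^*=0$. The variable $\Sigma^*$ is an analog, at higher order, of the zero-bias transform in normal approximation [18].

The error is therefore at most $(D/2)\sup|L^2h|$, whatever the number of states or the relaxation time. It is linear in $D$, although the entropic time fluctuates by an amount of order $\sqrt D$. It also has a definite sign whenever $L^2h$ does, and the known Gaussian bound on the generating function is the special case $h(u)=e^{\lambda u}$.

That bound is itself improved. The convex function $\langle e^{\lambda\Sigma^*}\rangle$ equals one at $\lambda=0$ and $\lambda=-1$, so that for real $\lambda$

$$\begin{aligned}0\le\Psi-e^{mz}&\le Dz^2/2 &&(-1\le\lambda\le0),\\ \Psi-e^{mz}&\ge Dz^2/2 &&(\text{otherwise}).\end{aligned} \tag{17}$$

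Let us apply these results to the system treated in Ref. [3], namely $N$ noninteracting Brownian particles with $C=3N/2$ and $\beta=\beta_0e^{-\Sigma/C}$. Eq. (17) then bounds the moments $\langle(\beta/\beta_0)^q\rangle=\Psi(-q/C)$. The conditional energy distribution is $p_C$, where

$$p_c(\varepsilon|\beta)=\frac{\beta^c\varepsilon^{c-1}e^{-\beta\varepsilon}}{\Gamma(c)}. \tag{18}$$

Let $p_{\rm LN}(\varepsilon)$ be the log-normal superstatistics of Ref. [3], obtained by replacing $\Sigma$ with $G$. In terms of $\theta=\beta\,\partial/\partial\beta$, we have $L=\theta(\theta-C)/C^2$ and $\theta p_c=c(p_c-p_{c+1})$. Eq. (16) gives the exact correction

$$p(\varepsilon)-p_{\rm LN}(\varepsilon)=\frac D2\big\langle k(\varepsilon|\beta_0e^{-\Sigma^*/C})\big\rangle,\qquad k\equiv\frac{\theta^2\big[(C+1)p_{C+2}-p_{C+1}\big]}{C^3}. \tag{19}$$

By scaling, $K_C\equiv\frac12\int|k|\,d\varepsilon$ does not depend on $\beta$. Also, $\theta^2p_c=[(c-\beta\varepsilon)^2-\beta\varepsilon]\,p_c$, and $\beta\varepsilon$ has mean and variance $c$, so that $\int|\theta^2p_c|\,d\varepsilon\le2c$. Consequently,

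$$\int d\varepsilon\,|p(\varepsilon)-p_{\rm LN}(\varepsilon)|\le K_C\,D,\qquad K_C\le\frac{(C+1)(C+3)}{C^3}. \tag{20}$$

The same bound holds for the joint distribution of the momenta, whose conditional distribution at a given energy is independent of $\beta$.

The constant $K_C$ cannot be reduced. For a walker on a uniform ring with affinity $a$ per step, $\Psi=e^{m\zeta_a}$ and $D=ma^2/6+O(a^4)$. Eqs. (13) and (15) show that $\Sigma^*$ converges in distribution to $G$ as $a\to0$. If $m\to0$ is taken next, it converges to zero. The function $k$ depends continuously on $\beta$ in the $L^1$ norm and has constant norm. Hence the left-hand side of Eq. (20), divided by $D$, tends to $K_C$ in this limit.

Finally, a Gaussian distribution satisfies Eq. (3) only if its variance is twice its mean. Thus, *$\beta$ is log-normal if and only if $D=0$, and $K_CD$ is the best bound linear in $D$ on the deviation from log-normal superstatistics.* No independence of increments and no long-time limit has been used.

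## III. FLUCTUATING HEAT EXCHANGE

So far, $\Delta S_s$ has been kept constant. Let us now allow it to fluctuate, for a jump process on an arbitrary finite network. We assume only that $\ell\equiv\ln(\beta/\beta_0)$ is a current, i.e., a sum over the jumps of increments that change sign under reversal, with mean $\bar\ell\ne0$. By Eq. (2), this is so whenever $\Delta S_s$ is a current up to a constant. Define

$$\omega^2=\frac{2\bar\ell^{\,2}}{m},\qquad \delta=\frac{\operatorname{Var}\ell}{\omega^2}-1. \tag{21}$$

The uncertainty relation states that $\delta\ge0$. It is convenient to use the current $J=m\ell/\bar\ell$, with increments $d_{xy}$. Its mean is $m$, and $D_J\equiv\operatorname{Var}J-2m=2m\delta$.

First, we decompose $D_J$. For antisymmetric functions on the edges, write $(f,f')=\sum_{x,y}\phi_{xy}f_{xy}f'_{xy}$ and $\|f\|^2=(f,f)$. Put $n_{xy}=\phi_{xy}+\phi_{yx}$ and $b_{xy}=2\tanh(a_{xy}/2)$. Then

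$$\phi_{xy}=\tfrac14n_{xy}(2+b_{xy}),\qquad\sum_yn_{xy}b_{xy}=0, \tag{22}$$

and $(b,f)$ is twice the mean rate of the current with increments $f$. In particular, $(b,a)=(b,d)=2\sigma$. Let $M[f]$ be the sum of $f$ over the jumps minus its compensator, $\int_0^tds\sum_yw_{X_sy}f_{X_sy}$. This is a martingale with $\langle M[f]^2\rangle=\int_0^t\|f\|^2ds$, also when $f$ depends on time.

Let $g_s(x)$ be the mean of the part of $J$ accumulated after time $s$, given $X_s=x$. Put $\xi_{s,xy}=d_{xy}+g_s(y)-g_s(x)$. The backward equation and the resulting martingale representation are (see, e.g., Ref. [15])

$$-\partial_sg_s(x)=\sum_yw_{xy}\xi_{s,xy},\qquad J=g_0(X_0)+M[\xi]. \tag{23}$$

Write $\xi_s=b+e_s$. Since $(b,\xi_s)=2\sigma$, we have $\|\xi_s\|^2=2\sigma+\|e_s\|^2+(b,a-b)$. Therefore, $D_J=D_0+D_1+D_2$, where

$$D_0=\operatorname{Var}g_0(X_0),\qquad D_1=\int_0^t\|e_s\|^2ds,\qquad D_2=t\,(b,a-b). \tag{24}$$

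The series of $a=2\operatorname{artanh}(b/2)$ gives $b(a-b)\ge b^4/12$, so all three terms are nonnegative. This inequality and the Schwarz inequality give

$$t\|b\|^2=2m-D_2\le2m,\qquad t\sum_{x,y}\phi_{xy}|b_{xy}|^3\le\sqrt{24mD_2}. \tag{25}$$

With $M\equiv M[b]$, we now have $J=m+M+Q$, where $Q=g_0(X_0)-m+M[e]$ has mean zero and variance $D_0+D_1$. Let $h$ have bounded second and third derivatives, with $h_i\equiv\sup|h^{(i)}|$. Expanding in $Q$ and using $|h'(m+M)-h'(m)|\le h_2|M|$, we find

$$|\langle h(J)\rangle-\langle h(m+M)\rangle|\le h_2\Big[\sqrt{2m(D_0+D_1)}+\tfrac12(D_0+D_1)\Big]. \tag{26}$$

Next, we show that the predictable variation of $M$ is nearly deterministic. It is $V_s=\int_0^sq(X_{s'})\,ds'$ with $q(x)=\sum_yw_{xy}b_{xy}^2$. Put $f=t^{-1}\int_0^te_s\,ds$, so that $t\|f\|^2\le D_1$. Integrating the backward equation from $0$ to $t$ gives $g_0(x)=t\sum_yw_{xy}(b+f)_{xy}$. Combined with Eq. (22), this yields

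$$\frac{q(x)}2-\sigma=\frac{g_0(x)-m}t-\frac1{2\pi_x}\sum_yn_{xy}f_{xy}-\frac1{4\pi_x}\sum_yn_{xy}b_{xy}f_{xy}+\frac1{8\pi_x}\sum_yn_{xy}b_{xy}^3. \tag{27}$$

Integrate the four terms along the trajectory and take their mean absolute values. By stationarity and Eq. (25), the first, third, and fourth contribute at most $\sqrt{D_0}$, $\sqrt{mD_1/2}$, and $\sqrt{3mD_2/2}$, respectively.

For the second term, we use the forward-backward decomposition of Lyons and Zheng [19]. The reversed trajectory is a stationary process with rates $\phi_{yx}/\pi_x$. Let $\tilde M[f]$ be the corresponding martingale. The sums over jumps cancel in $M[f]+\tilde M[f]$, and what remains is twice the time integral of the second term. Each of the two martingales has the second moment $t\|f\|^2$, so this term contributes at most $\sqrt{D_1}$. Hence

$$\tfrac12\langle|V_t-2m|\rangle\le\sqrt{D_0}+\sqrt{D_1}+\sqrt{mD_1/2}+\sqrt{3mD_2/2}. \tag{28}$$

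The last step is the usual stopping argument of martingale limit theory [20]. Let $t_*$ be the first time at which $V$ reaches $2m$, or $t$ if it does not reach it. Define $U(u,V)=\langle h(m+u+\sqrt{2m-V}\,Z)\rangle_Z$, where $Z$ is a standard Gaussian variable. Then $\partial_VU=-\frac12\partial_u^2U$ and $U(0,0)=\langle h(G)\rangle$.

In the mean change of $U(M_s,V_s)$ up to $t_*$, the first- and second-order terms in the jumps cancel. The Taylor remainder is at most $(h_3/6)\,t\sum\phi|b|^3$. Replacing $U(M_{t_*},V_{t_*})$ by $h(m+M_{t_*})$ changes the mean by at most $\frac12h_2\langle(2m-V_t)_+\rangle$. Replacing $M_{t_*}$ by $M_t$ then changes it by at most $\frac12h_2\langle(V_t-2m)_+\rangle$, by the martingale property. Thus,

$$|\langle h(m+M)\rangle-\langle h(G)\rangle|\le\tfrac12h_2\langle|V_t-2m|\rangle+h_3\sqrt{2mD_2/3}.$$

We add Eq. (26) and insert Eq. (28). By the Schwarz inequality, $\sqrt{D_0}+\sqrt{D_1}\le\sqrt{2D_J}$ and

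$$\tfrac3{\sqrt2}\sqrt{D_0+D_1}+\sqrt{3D_2/2}\le\sqrt{6D_J}.$$

We obtain

$$|\langle h(J)\rangle-\langle h(G)\rangle|\le h_2\Big(\tfrac12D_J+\sqrt{2D_J}+\sqrt{6mD_J}\Big)+h_3\sqrt{2mD_J/3}. \tag{29}$$

Setting $h(u)=F(\bar\ell u/m)$, we have the following result.

*Let $\langle\cdot\rangle_{\rm LN}$ denote the average over the log-normal distribution in which $\ell$ has mean $\bar\ell$ and variance $\omega^2$. Then, on every network and for every $F$ with bounded second and third derivatives,*

$$|\langle F(\ell)\rangle-\langle F(\ell)\rangle_{\rm LN}|\le\omega^2\sup|F''|\left(\frac\delta2+\sqrt{3\delta}+\sqrt{\frac\delta m}\right)+\omega^3\sup|F'''|\sqrt{\frac{\delta}{6m}}. \tag{30}$$

For the Brownian particles, choose $F(\ell)=\int d\varepsilon\,\operatorname{sgn}(p-p_{\rm LN})\,p_C(\varepsilon|\beta_0e^\ell)$, where $p_{\rm LN}$ now refers to this log-normal distribution. The left-hand side of Eq. (30) is then $\int|p-p_{\rm LN}|\,d\varepsilon$. The estimates used for Eq. (20) give $|F''|\le2C$ and $|F'''|\le2C(2C+1)$.

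The heat exchange therefore need not be negligible. At given $m$ and $\bar\ell$, it suffices that the variance of $\ln\beta$ be close to the smallest value that the dissipation allows. Since the constants are independent of the network, Eq. (30) also holds in any continuum limit in which $m$, $\bar\ell$, $\operatorname{Var}\ell$, and the distribution of $\ell$ converge, with $m>0$ and $\bar\ell\neq0$ in the limit.

## IV. COMMENT ON VELOCITY DIFFERENCES IN TURBULENCE

In the symmetric model of Ref. [21], the velocity difference $\delta v_r$ over a distance $r$ is conditionally Gaussian. Its variance may be taken to be $(r\varepsilon_r)^{2/3}$, where $\varepsilon_r$ is the local energy dissipation rate. The local entropy is then $\frac13\ln\varepsilon_r+\text{const}$, and Ref. [3] obtains Kolmogorov's log-normal distribution [22] by identifying its fluctuations with those of $\Sigma$. It is also asked there whether Gaussian entropy fluctuations can be observed.

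This model is the case $C=1/2$ of Sec. II, with $\beta=(r\varepsilon_r)^{-2/3}$. If $\Sigma$ is produced by a process of the kind considered there, the question reduces to measuring

$$D=\tfrac19\operatorname{Var}(\ln\varepsilon_r)-2m. \tag{31}$$

Evaluating $k$ in Eq. (19), we find that the $L^1$ distance between the distribution of $\delta v_r$ and its log-normal approximation is at most $K_{1/2}D$, where

$$K_{1/2}=\tfrac12\big\langle|Z^8-14Z^6+41Z^4-18Z^2|\big\rangle_Z. \tag{32}$$

In addition, $\langle|\delta v_r|^q\rangle$ is proportional to $\Psi(q)$. Eq. (17) then shows that, for $q>0$, it exceeds the log-normal value with the same $m$ and $\beta_0$ by a factor of at least $1+\frac12Dq^2(1+q)^2e^{-mq(1+q)}$.

These statements are conditional on the model. Markov descriptions of the cascade and their entropy production have been examined with experimental data [23], but their coefficients generally depend on the scale. We do not claim that real turbulence satisfies our assumption of stationarity.

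## V. CONCLUSION

We have replaced the Gaussian approximation in the entropic derivation of log-normal superstatistics by an exact formula with a remainder given by a positive measure. For stationary Markovian slow dynamics, this gives a necessary and sufficient condition for log-normality and an optimal linear error bound, both in terms of two moments of the entropy change. For jump processes, we have also removed the assumption that the heat exchange does not fluctuate.

The bound in Eq. (30) is of order $\sqrt\delta$, and we have not shown this order to be optimal. It would be of interest to know whether the linear order of Eq. (20) persists for general currents, and what replaces Eq. (16) under time-dependent driving.
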